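# The ω ln ω Term of the Gravitational Bremsstrahlung Waveform to All Post-Minkowskian Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the coefficient $\mathcal D$ of $\omega\ln\omega$ in the soft expansion of the classical gravitational waveform, to all orders in $G$ and for arbitrary velocities. This is the order at which the first comparison of the one-loop and Multipolar-Post-Minkowskian (MPM) waveforms showed a mismatch, and no exact expression for it was available. Under the usual assumptions on the asymptotic form of the metric, we express $\mathcal D$ in terms of the momenta and angular momenta of the incoming and outgoing bodies and of the angular distribution of the radiated energy. The formula holds for any number of spinning bodies and allows for strong deflections and mergers. It contains a coupling between the memory and the incoming state, which first appears at two loops. The formula reproduces the MPM value of $\mathcal D$ at order $G^2/c^5$, and its memory term reproduces a cubic coefficient of the fourth post-Newtonian tail of memory.

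## I. INTRODUCTION

The gravitational waves emitted in a scattering encounter can be computed by the MPM formalism or by amplitude-based methods. Bini, Damour and Geralico [1] compared the two at one loop and found a mismatch at the second-and-a-half post-Newtonian (2.5PN) order. It was resolved in Refs. [2, 3], notably by a change of Bondi–Metzner–Sachs (BMS) frame [4]. The comparison has since reached two loops, where the quadrupole and octupole agree at 3.5PN order [5, 6]. Each such test is limited to a fixed order in $G$ and in the velocity. Classical soft theorems give tests that are free of both limitations.

We use the mostly plus signature and $c=1$. Let $n^\mu=(1,\mathbf n)$, and let $\epsilon=\bar m$ be the usual null polarization vector. The waveform is
$$W(u,\mathbf n)=\frac1{4G}\lim_{r\to\infty}r\,\epsilon^\mu\epsilon^\nu h_{\mu\nu},\qquad u=t-r-2GE\ln\frac r{b_0}.\tag{1.1}$$
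Here $t,r$ are harmonic coordinates in the incoming center-of-mass frame, and $E$ is the total energy. **We take $b_0$ as the unit of length.** As $u\to\pm\infty$,
$$W={\sf A}^\pm+\frac{{\sf B}^\pm}{u}+\frac{{\sf C}^\pm\ln|u|+{\sf D}^\pm}{u^2}+\dots\tag{1.2}$$
As $\omega\to0^+$, the transform $\int du\,e^{i\omega u}W$ therefore behaves as
$$W(\omega)=\frac{\mathcal A}{\omega}+\mathcal B\ln\omega+\mathcal E+\mathcal C\,\omega\ln^2\omega+\mathcal D\,\omega\ln\omega+O(\omega).\tag{1.3}$$

The coefficients $\mathcal A,\mathcal B,\mathcal C$ are known exactly in terms of the asymptotic momenta [7, 8]. The higher leading logarithms $\omega^{n-1}\ln^n\omega$ are the subject of Refs. [9, 10]. The first subleading logarithm, $\mathcal D$, is known only perturbatively:

- at order $G$ for a generic process, by Ghosh and Sahoo [11];
- at order $G^2$ (one loop) for two spinless bodies [1, 2];
- at order $G^3$ in a small-velocity expansion, as part of the two-loop waveform, which has reached 6PN order [5, 6];
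- at higher orders in the probe limit [12].

The purpose of this paper is to determine $\mathcal D$ exactly. The result is Eq. (3.1).

The derivation rests on scale covariance. Rescaling a scattering spacetime displaces its worldlines logarithmically. The logarithms of the third-order far field are thus fixed by a *linear* displacement problem, which we solve in Sec. IV. A conservation law along null infinity then connects the incoming and outgoing states (Sec. V), whatever happens during the encounter.

Several ingredients come from earlier work. Generating soft logarithms from the drift of the worldlines is the idea of Refs. [7–9]. Boschetti and Campiglia [13] matched the $\ln r$ and $\ln u$ terms of the angular momentum aspect, one order below ours. The link between the Weyl scalar $\Psi_0$ and the sub-subleading soft theorem was developed in Ref. [14]. The separation of a one-loop waveform into two-body and Compton terms is familiar from Refs. [2, 3].

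## II. BRIEF REMINDER OF THE ASYMPTOTIC DATA AND OF THE KNOWN SOFT TERMS

We make two assumptions.

**(A1)** The initial state ($-$) and the final state ($+$) each contain finitely many neutral massive bodies with distinct four-velocities. Their masses, spins and quadrupoles are constant, up to the effect of the other bodies. The final state also contains gravitational radiation. There is no incoming radiation: outside the future light cone of the encounter, the far field is given by the retarded iteration in harmonic coordinates.

**(A2)** Away from the worldlines and from that cone, $g_{\mu\nu}(\lambda x)$ has an expansion in $1/\lambda$ and $\ln\lambda$ through order $\lambda^{-3}$. This matches an expansion at null infinity in which Eq. (1.2) holds and, in Newman–Unti gauge,
$$\Psi_0=\frac{\psi}{r^4}+\frac{\Theta_0+\Theta_1\ln r+\Theta_2\ln^2r}{r^5}+o(r^{-5}).\tag{2.1}$$
All expansions may be differentiated term by term.

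Equation (2.1) is the standard partial peeling of classical scattering [13, 15]. We do not derive (A2) from Cauchy data. Nothing is assumed about the strength of the field during the encounter.

Body $a$ has momentum $p_a=m_av_a$ and spin tensor $S_a$. The total momentum of the massive bodies in the state $\pm$ is $P_\pm$, and $E_\pm=-n\cdot P_\pm$. Sums over $a,b$ run over the massive bodies of one state. We define
$$\alpha_a=-n\cdot v_a,\quad E_a=m_a\alpha_a,\quad f_{ab}=(\epsilon\cdot p_a)E_b-(\epsilon\cdot p_b)E_a,\quad K_{ab}=\frac{f_{ab}^2}{E_aE_b},\tag{2.2}$$
and, for each pair,
$$\gamma=-v_a\cdot v_b,\qquad p_\infty=\sqrt{\gamma^2-1},\qquad\Gamma_{ab}=\frac{3\gamma-2\gamma^3}{p_\infty^3}.\tag{2.3}$$

Write $\int_{\rm rad}$ for $\int d\Omega'\,(dE^{\rm rad}/d\Omega')$. Inside the future cone, the radiation adds $4G\int_{\rm rad}n'_\mu n'_\nu/(-n'\cdot x)$ to the leading harmonic-gauge field. This term is removed by the transformation
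$$x\to x-2G\int_{\rm rad}n'\ln(-n'\cdot x).\tag{2.4}$$
We refer incoming worldlines to harmonic coordinates, and outgoing ones to the coordinates (2.4). Modulo vectors along $v_a$, they behave at large proper time as
$$x_a=v_a\tau+c_a\ln|\tau|+b_a+o(1),\qquad c_a=\mp G\sum_{b\ne a}\Gamma_{ab}\,p_b .\tag{2.5}$$
The drift relative to outgoing light rays is
$$\hat c_a=c_a-2GP_\pm,\qquad\sum_a\hat c_a\wedge p_a=0 .\tag{2.6}$$
Angular momenta enter through
$$j_a[X]=\epsilon_\mu(X^\mu p_a^\nu-X^\nu p_a^\mu)n_\nu,\qquad j_a=j_a[b_a]+\epsilon_\mu S_a^{\mu\nu}n_\nu .\tag{2.7}$$

Introduce
$$\mathcal B_\pm=\pm\sum_a\frac{(\epsilon\cdot p_a)\,j_a[\hat c_a]}{E_a}=-G\sum_{a<b}(\Gamma_{ab}\pm2)K_{ab},\qquad\mathcal P=2G\sum_{a<b\ \rm in}K_{ab}.\tag{2.8}$$
The logarithmic soft theorem [7, 8] then reads
$${\sf B}^+=-\mathcal B_+-\mathcal P,\qquad{\sf B}^-=\mathcal B_--\mathcal P,\qquad\mathcal B=\mathcal B_++\mathcal B_- .\tag{2.9}$$

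We shall also use the *canonical* retarded times $u_\pm=u-\beta_\pm$, where [4]
$$\beta_-=2G\sum_{\rm in}E_a\ln\alpha_a,\qquad\beta_+=2G\sum_{\rm out}E_a\ln\alpha_a+2G\int_{\rm rad}(-n\cdot n')\ln(-n\cdot n').\tag{2.10}$$
The shear vanishes at $u\to\pm\infty$ in the frame $u_\pm$. In the coordinates used in Eq. (2.5),
$$u_\pm=t-r-2G\sum_aE_a\ln(r\alpha_a).\tag{2.11}$$
The difference $T=\beta_+-\beta_-$ is the potential of the total (linear and nonlinear) memory. The asymptotic mass aspects are $\mathfrak m_\pm=G\sum_am_a/\alpha_a^3$.

We normalize $\eth=m^AD_A$, so that $\eth^4\,{}_{-2}Y_{\ell m}=\frac14\frac{(\ell+2)!}{(\ell-2)!}\,{}_2Y_{\ell m}$. In particular, $\eth^4$ is invertible on fields of spin weight $-2$.

## III. EXACT EXPRESSION OF THE $\omega\ln\omega$ COEFFICIENT

Under (A1) and (A2), and to all orders in $G$,
$$\boxed{\;\mathcal D=\mathcal D_++\mathcal D_-+i\beta_+\mathcal B_++i\beta_-\mathcal B_-+\mathcal D_{\rm mem}\;}\tag{3.1}$$
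The term $\mathcal D_\pm$ involves only the bodies of the state $\pm$:
$$\begin{aligned}\mathcal D_\pm={}&\pm i\sum_a\frac{j_a[\hat c_a]}{E_a}\Big\{j_a-\Big(\ln\alpha_a+\gamma_E\mp\frac{i\pi}2\Big)j_a[c_a]\Big\}-\sum_{a\ne b}\Lambda_{ab}(\hat c_a)\\&+2iG\sum_aE_a\Big(\ln(2\alpha_a)+\gamma_E-\frac{i\pi}2-\mathcal K_a\Big)\mathcal B_\pm .\end{aligned}\tag{3.2}$$
The last term of Eq. (3.1) couples the memory to the incoming state:
$$\mathcal D_{\rm mem}=i\,\eth^{-4}\Big[6\,\eth^2T\,\eth^2\mathcal P+4\,\eth^3T\,\eth\mathcal P+\mathcal P\,\eth^4T+3(\mathfrak m_+-\mathfrak m_-)\bar{\mathcal P}\Big].\tag{3.3}$$

In Eq. (3.2), $\gamma_E$ is Euler's constant. The operator $\mathcal K_a$ decomposes $\mathcal B_\pm$ into multipoles in the rest frame of body $a$. It multiplies the mass-type and current-type multipoles by the MPM tail constants [16]
$$\kappa_\ell=H_\ell+\frac1{\ell(\ell+1)}-\frac3{(\ell-1)(\ell+2)},\qquad\pi_\ell=H_\ell-\frac2{\ell(\ell+1)},\tag{3.4}$$
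respectively, where $H_\ell$ is the harmonic number.

To define $\Lambda_{ab}$, add a multiple of $n$ to $\epsilon$ so that $\epsilon\cdot v_b=0$. Put $\epsilon_a=\epsilon\cdot v_a$ and $\zeta=\gamma^2-\frac12$, and let $\perp$ project orthogonally to $v_a$ and $v_b$. For $0\le x\le1$ set
$$\begin{gathered}\rho=\frac{(1-x)\alpha_b(\gamma v_a-v_b)+x\alpha_a(v_a-\gamma v_b)}{p_\infty^2},\qquad C=X\cdot(\rho+xn),\\N(t)=\alpha_b^2\epsilon_a^2-2\gamma\alpha_b\epsilon_at+\zeta t^2 .\end{gathered}\tag{3.5}$$
Then, with $N$ and $N'$ evaluated at $t=\epsilon\cdot\rho$,
$$\begin{aligned}\Lambda_{ab}(X)=-\frac{2iGm_am_b}{p_\infty}\bigg\{&\int_0^1dx\bigg[\frac{NC}{\rho^2}-\frac12\Big(N'\,\epsilon\cdot X_\perp-\frac{\zeta\epsilon_a^2}{p_\infty^2}C\Big)\ln\frac{p_\infty^2\rho^2}{\alpha_a^2}\bigg]\\&-\frac{\zeta\epsilon_a}{4p_\infty^2}(2\alpha_a\epsilon+\epsilon_an)\cdot X_\perp\bigg\}.\end{aligned}\tag{3.6}$$
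The integral is elementary, and $\rho^2>0$ on the whole interval.

The next two sections derive Eq. (3.1).

## IV. COMPUTING THE WAVEFORM EMITTED BY A DISPLACEMENT OF THE WORLDLINES

### A. The displacement problems

Take the bodies of the state $\pm$ alone, and continue their worldlines through the origin without deflection. Displace the half-lines $\pm\tau>0$ by $X_a=\hat c_a$. Let $\mathfrak h_\pm$ be the retarded metric perturbation, linear in $X$. We keep its leading term, of degree $-2$ in $x$, and its corrections of relative order $Gm$, $b_a$ and $S_a/m_a$, which have degree $-3$.

Conservation of the source requires a stress localized at the origin. It exists because of Eq. (2.6). It is unique at these orders, because a conserved symmetric tensor supported at a point contains at least two derivatives of the delta function.

We now show that the waveform of $\mathfrak h_\pm$, in the frame (2.11), is
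$$w_\pm(\omega)=-\mathcal B_\pm-\omega\,\mathcal D_\pm+O(\omega\ln\omega),\tag{4.1}$$
where the last term stands for an exact multiple of $\omega\ln\omega$.

In linearized gravity, conserved half-line sources radiate the usual soft factors
$$\pm\sum_a\frac{i}{\omega E_a}\Big[(\epsilon\cdot p_a)^2+i\omega(\epsilon\cdot p_a)j_a-\frac{\omega^2}2j_a^2\Big].$$
Their variation under the displacement is
$$-\mathcal B_\pm\mp i\omega\sum_a\frac{j_a[X_a]\,j_a}{E_a}.\tag{4.2}$$
What remains is the correction of relative order $Gm\omega$.

### B. Reduction to on-shell quantities

We work in $D=4+\delta$ dimensions, with $G$ normalized so that the potential of a mass is $Gm/r^{1+\delta}$. The order-$G$ source is then homogeneous of non-integer degree. It has a unique extension to the origin, and the corresponding waveform has no term supported at $u=0$.

The waveform at time $u$ is the integral of the source over the null plane $-n\cdot x=u$. Planes with $u<0$ miss the future cone of the origin. Planes with $u>0$ miss its past cone.

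Let $d$ be the dipole field obtained by displacing the complete lines. Let $d_+$ be the retarded field obtained by displacing only the future halves. Then $d_+$ vanishes outside the future cone. Outside the past cone,
$$d_+=d+R,$$
where $R$ is the source-free (retarded minus advanced) field of the future halves.

On the planes $u>0$, the quadratic source is therefore a sum of two terms. The product of $d$ with the Coulomb fields gives the tree-level bremsstrahlung $\mathcal T$ of complete lines. The product of $R$ with the Coulomb fields gives the Compton scattering $i\mathcal N$ of the wave $R$ by the bodies. The accompanying worldline deflections are the unique homogeneous solutions of the geodesic equation, so they are the ones included in these two amplitudes.

Displacing the past halves gives the field $d-d_+$. The order-$G$ waveform is thus, in both cases,
$$\theta(\pm u)\,\mathcal T+\theta(u)\,i\mathcal N(-\mathcal B_\pm).\tag{4.3}$$
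Both $\mathcal T$ and $\mathcal N$ are proportional to $\omega|\omega|^\delta$. We have
$$|\omega|^\delta=\frac{(-i\omega)^\delta+(i\omega)^\delta}{2\cos(\pi\delta/2)},$$
and the two terms are supported at $u>0$ and $u<0$. For $\omega>0$, multiplication by $\theta(\pm u)$ is hence multiplication by $\frac12\big(1\mp i\tan\frac{\pi\delta}2\big)$.

### C. The Compton term

The limits $r\to\infty$ and $\delta\to0$ fail to commute only through the Shapiro delay. The delay accumulated beyond radius $r$ is $2G\sum_aE_a(r\alpha_a)^{-\delta}/\delta$. The $D$-dimensional retarded time is therefore $u_\pm+2GE_\pm/\delta$.

Apply the argument of Sec. IV B to one mass at rest and a multipolar source localized at the origin. It shows that $\theta(u)i\mathcal N$ is the ordinary linear tail. In four dimensions, this tail multiplies each mass multipole by [16]
$$2iGm\omega\Big(\ln2\omega+\gamma_E-\frac{i\pi}2-\kappa_\ell\Big),$$
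with $\pi_\ell$ in place of $\kappa_\ell$ for current multipoles. In $D$ dimensions the delay adds $2iGm\omega/\delta$, and the result is Lorentz covariant.

We boost it to the velocity of each body, sum over the bodies, and remove the delay $2GE_\pm/\delta$. The second term of Eq. (4.3) becomes
$$-2iG\omega\sum_aE_a\Big(\ln(2\omega\alpha_a)+\gamma_E-\frac{i\pi}2-\mathcal K_a\Big)\mathcal B_\pm .\tag{4.4}$$

### D. The bremsstrahlung term

Consider the displacement $X$ of body $a$ in the field of body $b$. Set $\omega=1$, to be restored by homogeneity. In this subsection $\zeta=\gamma^2-1/(D-2)$. The tree amplitude [17] gives
$$\mathcal T_{ab}=\frac{4\pi Gm_am_b}{p_\infty}\int_{q_\perp}(-iX\cdot q_a)\,\frac{4{\sf p}^2+4\gamma\,{\sf p\,q}+\zeta\,{\sf q}^2}{q_a^2q_b^2}.\tag{4.5}$$
Here $q_a+q_b=n$ and $q_a\cdot v_a=q_b\cdot v_b=0$. In the gauge $\epsilon\cdot v_b=0$,
$${\sf p}=-\alpha_b\epsilon_a,\qquad{\sf q}=2\epsilon\cdot q_a+\frac{q_a^2\,\epsilon_a}{\alpha_a}.$$
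Terms without poles are scaleless and have been dropped. The basic integral, with our normalization of $G$, is
$$I(M^2)=\int_{q_\perp}\frac1{q_\perp^2+M^2}=-\frac{(Me^{\gamma_E})^\delta}{2\pi\delta}+O(\delta).\tag{4.6}$$

Up to further scaleless terms, the fraction in Eq. (4.5) equals
$$\frac{4N(\epsilon\cdot q_a)}{q_a^2q_b^2}+\frac{\epsilon_a}{\alpha_a}\,\frac{4\gamma{\sf p}-4\zeta\,\epsilon\cdot q_b-2\zeta\epsilon_a\,n\cdot q_b/\alpha_a}{q_b^2}.\tag{4.7}$$
The second term gives a multiple of $I_0\equiv I(\alpha_a^2/p_\infty^2)$.

In the first term we introduce a Feynman parameter and write $q_a=\ell_\perp+\rho+xn$. The combined denominator is $(1-x)q_a^2+xq_b^2=\ell_\perp^2+\rho^2$. Since $\epsilon_\perp^2=-\epsilon_a^2/p_\infty^2$, this term, multiplied by $X\cdot q_a$, integrates to
$$4\int_0^1dx\bigg[\frac{NC}{4\pi\rho^2}+\frac{I(\rho^2)}2\Big(N'\,\epsilon\cdot X_\perp-\frac{\zeta\epsilon_a^2}{p_\infty^2}C\Big)\bigg].\tag{4.8}$$
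Now insert $I(\rho^2)=I_0-\frac1{4\pi}\ln(p_\infty^2\rho^2/\alpha_a^2)$. The total coefficient of $I_0$ from the two terms of Eq. (4.7) is
$$p_\infty\Gamma_D\,\alpha_b\epsilon_a\Big(\epsilon+\frac{\epsilon_a}{\alpha_a}n\Big)\!\cdot X+\frac{\delta}{2+\delta}\,\frac{\zeta\epsilon_a}{p_\infty^2}(2\alpha_a\epsilon+\epsilon_an)\cdot X_\perp,\tag{4.9}$$
where $\Gamma_D=\gamma(2\zeta-4p_\infty^2)/p_\infty^3$ reduces to $\Gamma_{ab}$ at $D=4$. The second term of Eq. (4.9) gives the last term of Eq. (3.6). Altogether,
$$\theta(\pm u)\,\mathcal T_{ab}=-\frac{iG\Gamma_Df_{ab}\,j_a[X]}{E_a\,\delta}\Big(\frac{\alpha_ae^{\gamma_E\mp i\pi/2}}{p_\infty}\Big)^{\delta}+\Lambda_{ab}(X)+O(\delta).\tag{4.10}$$

The pole cancels against the linear term. In $D$ dimensions, the geodesic equation in the field of body $b$ gives, modulo $v_a$,
$$\delta\dot x_a=-Gp_\infty\Gamma_D\,p_b\,(p_\infty|\tau|)^{-1-\delta}.$$
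To recover Eq. (2.5) as $\delta\to0$, the straight line used in Eq. (4.2) must therefore pass through
$$b_a\mp\frac G\delta\sum_b\Gamma_D\,p_\infty^{-\delta}\,p_b .\tag{4.11}$$
Since $j_a[p_b]=f_{ab}$, inserting Eq. (4.11) in Eq. (4.2) cancels the pole of Eq. (4.10), together with $\ln p_\infty$ and the $O(\delta)$ part of $\Gamma_D$. What is left is minus the first line of Eq. (3.2). Adding Eq. (4.4) proves Eq. (4.1).

## V. MATCHING THE TWO ASYMPTOTIC STATES ALONG NULL INFINITY

In this section we set $2G=1$, so that $W$ is the complex conjugate of the asymptotic shear.

### A. Evolution of the logarithmic terms

Given Eq. (2.1), the radial Bianchi identities yield
$$\Psi_1=(\Upsilon_0+\Upsilon_1\ln r)r^{-4}+\dots,\qquad\Psi_2=\Psi_2^0r^{-3}+\dots$$
In the evolution identities, the terms that violate peeling enter nonlinear products only beyond the powers of $1/r$ that we need. Equating powers of $\ln r$ gives [15, 18]
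$$\partial_u\psi=\partial_u\Upsilon_1=\partial_u\Theta_2=0,\qquad\partial_u\Theta_1=\eth\Upsilon_1,\tag{5.1}$$
$$\begin{aligned}\partial_u\Psi_2^0&=-\eth^2\partial_uW-\bar W\partial_u^2W,\\\partial_u\Upsilon_0&=\eth\Psi_2^0-2\bar W\,\eth\partial_uW,\\\partial_u\Theta_0&=\eth\Upsilon_0+3\bar W\Psi_2^0+{\rm const}\times\psi .\end{aligned}\tag{5.2}$$
These equations hold for all $u$, including during the encounter. Equation (5.1) contains no flux term, which is why the details of the encounter drop out.

In the frame $\pm$, write $\Theta_1=u_\pm\eth\Upsilon_1+\vartheta_\pm$. The change from $u_-$ to $u_+=u_--T$ involves a null rotation of the tetrad, which adds $4(\eth T/r)\Psi_1$ to $\Psi_0$. Its other effects produce no logarithm at order $r^{-5}$. Hence $\Upsilon_1$ and $\Theta_2$ are the same in both frames, and
$$\vartheta_+-\vartheta_-=T\,\eth\Upsilon_1+4\,\eth T\,\Upsilon_1 .\tag{5.3}$$

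In the frame $\pm$, as $u\to\pm\infty$, we have $W\to0$ and $\Psi_2^0=-\mathfrak m_\pm-\eth^2W+O(u^{-3})$. Let ${\sf D}^\pm_{\rm can}$ be the coefficient ${\sf D}^\pm$ in that frame. Integrating Eq. (5.2), the logarithmic terms of degree zero in $u$ are
$$\begin{aligned}\Upsilon_0&\ni-\eth^3{\sf B}^\pm\ln|u|,\\\Theta_0&\ni\big[\eth^4({\sf D}^\pm_{\rm can}+{\sf C}^\pm)-3\mathfrak m_\pm\bar{\sf B}^\pm\big]\ln|u|+\tfrac12\eth^4{\sf C}^\pm\ln^2|u| .\end{aligned}\tag{5.4}$$

The same equations, linearized, apply to the displacement problems. Dropping the label $\pm$ of the problem, the time-domain form of Eq. (4.1) is
$$w=-\mathcal B\,\delta(u)+\chi\,\delta'(u)-\partial_u^2\big\{[s^+\theta(u)+s^-\theta(-u)]\ln|u|\big\}.\tag{5.5}$$
Taking its Fourier transform and comparing with Eq. (4.1) gives, for each problem,
$$\mathcal D_\pm=i\chi+is^+\Big(\gamma_E-\frac{i\pi}2\Big)-is^-\Big(\gamma_E+\frac{i\pi}2\Big).\tag{5.6}$$
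The background has $\Psi_2^0=-\mathfrak m$ and no shear at leading order. Equations (5.1) and (5.2) then give three facts about the perturbation:

(i) its $\Upsilon_0$ jumps across $u=0$ by $\eth^3\mathcal B$;

(ii) the constant term of its $\Theta_0$ jumps by $-\eth^4\chi+3\mathfrak m\bar{\mathcal B}$;

(iii) its $\Theta_1$ does not jump.

### B. Scale transformations as displacements

For every $\lambda$, the metric $g_{\mu\nu}(\lambda x)$ solves Einstein's equations with masses $m_a/\lambda$. By (A2), it is a series in $1/\lambda$ whose coefficients are polynomials in $L=\ln\lambda$. The field equations hold identically in $L$. Therefore $\dot g\equiv\partial g/\partial L$ solves the linearized equations about $g$.

In the region $\pm u>0$ we take this derivative at fixed Bondi coordinates of the frame $\pm$, and then set $\lambda=1$. On the data at null infinity it acts on the explicit logarithms as $\partial/\partial\ln|u|+\partial/\partial\ln r$. Thus $\dot g$ has waveform ${\sf C}^\pm/u^2$, and its $\Theta_1$ is $2\Theta_2$. By Eq. (5.4), the constant terms of its $\Upsilon_0$ and $\Theta_0$ are
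$$\Upsilon_1-\eth^3{\sf B}^\pm,\qquad\mathcal F^\pm\equiv\vartheta_\pm+\eth^4({\sf D}^\pm_{\rm can}+{\sf C}^\pm)-3\mathfrak m_\pm\bar{\sf B}^\pm .\tag{5.7}$$

We next identify the source of $\dot g$. The rescaling turns $b_a$ into $(b_a+c_aL)/\lambda$. It also adds $-2GE_\pm L/\lambda$ to Eq. (2.11), which is undone by the translation $-2GP_\pm L/\lambda$. Masses, spins and quadrupoles acquire no dependence on $L$. Hence $\dot g$ is a perturbation in which each worldline is displaced by $\hat c_a$.

**Region $u<0$.** Here $\dot g$ and $\mathfrak h_-$ are the same retarded iteration, so $\dot g=\mathfrak h_-$. By Huygens' principle, the degree $-2$ part of $\mathfrak h_-$ vanishes inside the future cone. Fact (i) then gives $\Upsilon_1-\eth^3{\sf B}^-=-\eth^3\mathcal B_-$. With Eq. (2.9),
$$\Upsilon_1=-\eth^3\mathcal P .\tag{5.8}$$
This is the peeling violation found in Ref. [13].

**Region $u>0$.** We use the following uniqueness property: a source-free linearized field, regular inside the future cone, is determined up to gauge by its waveform at $u>0$. Indeed, the master function of each multipole is
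$$r^\ell\,(r^{-1}\partial_r)^\ell\,\frac{Y(t-r)-Y(t+r)}r .$$
Its radiation field is proportional to $Y^{(\ell)}$. If that vanishes, $Y$ is a polynomial of degree less than $\ell$, and the master function is zero.

At degree $-2$, $\dot g$ and $\mathfrak h_+$ have the same sources and no waveform at $u>0$, so they agree. At degree $-3$ they then obey the same inhomogeneous equation. Its source involves only the common degree $-2$ field, the Coulomb field of the outgoing bodies, and the data $b_a,c_a,S_a$. No freedom of BMS frame remains, since a supertranslation of the perturbation would already appear at degree $-2$ or earlier. Inside the cone, $\mathfrak h_-$ is itself a source-free field of degree $-3$.

It follows that $\dot g-\mathfrak h_+-\mathfrak h_-$ is a regular source-free field, with a waveform $s/u^2$. By uniqueness it is homogeneous, so its $\Theta$ depends on $\ln u$ and $\ln r$ only through $\ln(u/r)$. By Eq. (5.2), the coefficient of $\ln u$ is $\eth^4s$.

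The coefficient of $\ln r$, however, is zero. For $\dot g$ it is $2\Theta_2$, which is conserved. For $\mathfrak h_+$ it vanishes, by (iii). For $\mathfrak h_-$ it equals its value at $u<0$, again by (iii), and that value is $2\Theta_2$. Therefore $s=0$, and
$$\dot g=\mathfrak h_++\mathfrak h_-\tag{5.9}$$
at null infinity on both sides of $u=0$.

### C. The coefficient $\mathcal D$

By Eq. (5.9), ${\sf C}^\pm$ is the sum of the coefficients $s^\pm$ of the two problems. By (ii),
$$\mathcal F^+-\mathcal F^-=-\eth^4(\chi_++\chi_-)+3\mathfrak m_+\bar{\mathcal B}_++3\mathfrak m_-\bar{\mathcal B}_- .$$
Inserting Eqs. (5.7) and (2.9) gives
$$\big[{\sf D}_{\rm can}+{\sf C}\big]^+_-=-\chi_+-\chi_--\eth^{-4}\big[\vartheta_+-\vartheta_-+3(\mathfrak m_+-\mathfrak m_-)\bar{\mathcal P}\big].\tag{5.10}$$

The Fourier transform of Eq. (1.2) gives
$$\mathcal D=-i\big[{\sf D}+{\sf C}\big]^+_-+i{\sf C}^+\Big(\gamma_E-\frac{i\pi}2\Big)-i{\sf C}^-\Big(\gamma_E+\frac{i\pi}2\Big),\tag{5.11}$$
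where ${\sf D}^\pm={\sf D}^\pm_{\rm can}+\beta_\pm{\sf B}^\pm$. Combining Eqs. (5.3), (5.6), (5.8), (5.10) and (5.11), we obtain
$$\mathcal D=\mathcal D_++\mathcal D_--i\beta_+{\sf B}^++i\beta_-{\sf B}^--i\,\eth^{-4}\big[T\eth^4\mathcal P+4\,\eth T\,\eth^3\mathcal P-3(\mathfrak m_+-\mathfrak m_-)\bar{\mathcal P}\big].$$
By Eq. (2.9), the two $\beta$ terms equal $i\beta_+\mathcal B_++i\beta_-\mathcal B_-+iT\mathcal P$. Writing $T\mathcal P=\eth^{-4}\eth^4(T\mathcal P)$ and using the Leibniz rule yields Eqs. (3.1) and (3.3). This completes the derivation.

## VI. EXPLICIT FORM OF THE TWO-BODY RESULT

Suppose the state $\pm$ contains two bodies. Put
$$g_\pm=G(\Gamma\pm2),\qquad\gamma=\cosh y,\qquad z=\ln(\alpha_1/\alpha_2).$$
Then $\hat c_1=\mp g_\pm p_2$ and $\hat c_2=\mp g_\pm p_1$, modulo $v_1$ and $v_2$ respectively, and $\mathcal B_\pm=-g_\pm K$. The Appendix evaluates $\Lambda_{ab}$ and $\mathcal K_a$ in this case, with the result
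$$\begin{aligned}\mathcal D_\pm={}&-ig_\pm f_{12}\Big(\frac{j_1}{E_1}-\frac{j_2}{E_2}\Big)\pm iGg_\pm E_\pm K\Big[F-\Gamma\Big(\ln\sqrt{\alpha_1\alpha_2}+\gamma_E\mp\frac{i\pi}2\Big)\Big]\\&-2iGg_\pm K\sum_{a=1,2}E_a\Big(\ln(2\alpha_a)+\gamma_E-\frac{i\pi}2-\varkappa_a\Big).\end{aligned}\tag{6.1}$$
All quantities refer to the state $\pm$. The first function is
$$F=2y-\frac\partial{\partial\gamma}\bigg[\frac{\gamma^2-\frac12}{\sinh y}\;\frac{y\sinh y-z\sinh z}{\cosh y-\cosh z}\bigg],\tag{6.2}$$
with the derivative taken at fixed $z$. The others are $\varkappa_2=\varkappa(y,z)$ and $\varkappa_1=\varkappa(y,-z)$, where
$$\varkappa=\frac{1+\sigma^2}2(\varphi_++\varphi_-)+\frac\sigma4(\xi\mu-3)(\varphi_+-\varphi_-)-\frac{\sigma\xi}2-\sigma^2,\tag{6.3}$$
$$\xi=\coth y,\quad\sigma=\frac{e^z}{\sinh y},\quad\mu=\xi-\sigma,\quad\varphi_\pm=\varphi(e^{\pm y-z}),\quad\varphi(t)=\frac{t^2\ln t}{(t-1)^2}-\frac1{t-1}.$$

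Each term of Eq. (3.1) carries at least one explicit factor of $G$. Asymptotic data known to order $G^n$ therefore give $\mathcal D$ at $n$ loops, exactly in the velocity. For weak scattering $T=O(G^2)$, so $\mathcal D_{\rm mem}$ starts at two loops.

If the two bodies merge, then $\mathcal D_+=\mathcal B_+=0$. In that case $\mathcal D$ is fixed by the incoming data, the momentum of the remnant and the memory potential $T$.

## VII. AGREEMENT WITH THE MPM WAVEFORM

At order $G$, Eq. (6.1) gives $-2iG\Gamma f_{12}(j_1/E_1-j_2/E_2)$, which is the result of Ref. [11]. We now make three further checks, none of which was used in the derivation. Below, $M=m_1+m_2$ and $\nu=m_1m_2/M^2$.

### A. Newtonian order, to all orders in $G$

The relative Kepler orbit behaves as
$$\mathbf x=\mathbf vt+k\mathbf v\ln|t|+\mathbf b+k^2\mathbf v\,\frac{\ln|t|}t+O(1/t),\qquad k=\pm\frac{GM}{v^3}.$$
The quadrupole formula and Eq. (5.11) give
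$$\mathcal D=\sum_\pm\pm i\nu Mk\,(\epsilon\cdot\mathbf v)\Big[\epsilon\cdot\mathbf b+k\,(\epsilon\cdot\mathbf v)\Big(1-\gamma_E\pm\frac{i\pi}2\Big)\Big].\tag{7.1}$$
Equation (6.1) gives the same expression, because $\Gamma$ and $F$ both tend to $1/v^3$.

### B. The radiation-reaction order at one loop

We use the frame of Ref. [1], aligned with the averaged momenta, and choose $b_0=b/p_\infty$. At order $G$, the asymptotic data are
$$p_1=\bar p_1\mp\tfrac12Q\,e_x,\qquad p_2=\bar p_2\pm\tfrac12Q\,e_x,\qquad b_a=b_a^0+c_a\ln2,$$
where $Q=2Gm_1m_2(2\gamma^2-1)/(bp_\infty)$. The $b^0_a$ are mass centered, with $b_1^0-b_2^0=b\,e_x$. The $G^2$ part of Eq. (3.1) is then
$$\mathcal D^{G^2}=2iGE\,\mathcal E+\pi GE\Big(1+\frac\Gamma2\Big)\mathcal B+2iG\sum_aE_a\big(\ln(2\alpha_a^2)+\gamma_E-\varkappa_a\big)\mathcal B,\tag{7.2}$$
with $\mathcal B=-2G\Gamma K$ and
$$\mathcal E=\sum_ab^{0\,x}_a\,\Delta p_a^x\Big(\epsilon_x+n_x\frac{\epsilon\cdot p_a}{E_a}\Big)^2+2GK\Big[F-\Gamma\Big(\ln\frac{\sqrt{\alpha_1\alpha_2}}2+\gamma_E\Big)\Big].$$

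As in Ref. [1], we take $\theta=\pi/2$ and keep the part invariant under $\phi\to\phi+\pi$. Write $s=\sin\phi$, $c=\cos\phi$ and $X_{12}=(m_1-m_2)/M$. Through relative order $p_\infty^2$,
$$\begin{gathered}z=-p_\infty s-\tfrac12X_{12}p_\infty^2c^2,\qquad\alpha_1\alpha_2=1+X_{12}p_\infty s+p_\infty^2\big(\tfrac12-\nu-\nu s^2\big),\\p_\infty^3F=1+\tfrac1{12}p_\infty^2(s^2-19),\qquad\varkappa=\tfrac{11}{12}-\tfrac7{10}z+\tfrac15p_\infty^2 .\end{gathered}$$
In units of $GM^2\nu/p_\infty$, these give
$$\begin{aligned}\mathcal B&=c^2\big\{1+p_\infty^2[\nu-2+(1-3\nu)s^2]\big\},\\\mathcal E&=(\gamma_E-\ln2)\mathcal B-\cos2\phi+p_\infty^2\big[2s^2+(\tfrac{10}3-\tfrac92\nu)c^2-\tfrac{29}6(1-3\nu)s^2c^2\big],\\\sum_a\frac{E_a}M\big(2\ln\alpha_a&-\varkappa_a+\tfrac{11}{12}\big)\mathcal B=p_\infty^2c^2\big[\tfrac3{20}-\tfrac25\nu+(\tfrac{19}5\nu-\tfrac{21}{20})s^2\big].\end{aligned}$$
With $E=M(1+\frac12\nu p_\infty^2)$, Eq. (7.2) becomes
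$$\begin{aligned}\mathcal D^{G^2}={}&GE\Big(\frac\pi2\Gamma+\pi+4i\gamma_E\Big)\mathcal B+\frac{2iG^2M^3\nu}{p_\infty}\bigg\{-\frac{11+35\cos2\phi}{24}\\&+p_\infty^2\Big[\frac{1348-243\nu}{480}+\frac{398-873\nu}{240}\cos2\phi+\frac{136-421\nu}{160}\cos4\phi\Big]\bigg\}.\end{aligned}\tag{7.3}$$
This agrees with the MPM result in the soft-expansion section of Ref. [1], at the Newtonian, 1PN, 1.5PN and 2.5PN orders. In particular, all six rational 2.5PN coefficients agree. They arise there from a sum of tail, radiation-reaction and nonlinear multipole contributions.

### C. The tail of memory at 4PN order

The preceding checks do not probe $\mathcal D_{\rm mem}$. Consider a slow elastic encounter with an arbitrary deflection. Let $q^\pm_{ij}=\nu Mv_\pm^{\langle i}v_\pm^{j\rangle}$ and $\Delta q=q^+-q^-$, and use subscripts for contractions with $\mathbf n$, $m$ and $\epsilon$. At leading order,
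$$T=G\Delta q_{nn},\qquad\mathcal P=2GMq^-_{\epsilon\epsilon},\qquad\mathfrak m_+-\mathfrak m_-=6T .$$
Moreover, $\eth^2T=2G\Delta q_{mm}$, $\eth^3T=0$ and $\eth^2q_{\epsilon\epsilon}=3q_{nn}$. The bracket in Eq. (3.3) is therefore
$$36G^2M\,(2\Delta q_{mm}\,q^-_{nn}+\Delta q_{nn}\,q^-_{mm}).$$
For symmetric trace-free tensors $A$ and $B$, the mass-quadrupole part of $A_{mm}B_{nn}$ is $-\frac47(AB)_{mm}$. The quadrupolar term bilinear in $q^+$ and $q^-$ is thus
$$\mathcal D_{\rm mem}\ni-\frac{72}7\,iG^2M\,\epsilon^i\epsilon^j\,q^+_{ik}q^-_{jk}.\tag{7.4}$$

On the MPM side, we use the 4PN radiative quadrupole of Trestini and Blanchet [19], as given in Eq. (2.9) of Ref. [20]. Its double integral contributes no $u^{-2}$ term. In its four single integrals of products of moments, the coefficient of $\ln\tau$ is a total third derivative, which gives no cross term between $q^+$ and $q^-$. The remaining logarithmic terms quadratic in $M_{ij}$ are
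$$U_{ij}\ni\frac{8G^2M}7\int_0^\infty d\tau\,\ln\tau\,\Big[-2M^{(2)}_{k\langle i}M^{(5)}_{j\rangle k}-\frac52M^{(1)}_{k\langle i}M^{(6)}_{j\rangle k}+\frac12M_{k\langle i}M^{(7)}_{j\rangle k}\Big].$$
In each product, the first factor is evaluated at $u$ and the second at $u-\tau$.

At late times $M_{ij}\simeq q^+_{ij}u^2$, and on that time scale $M^{(3)}_{ij}\simeq2\Delta q_{ij}\,\delta(u)$. The three terms give
$$\frac87G^2M\,(8-20-6)\,\frac{q^+_{k\langle i}\Delta q_{j\rangle k}}{u^2}\;\ni\;\frac{144}7G^2M\,\frac{q^+_{k\langle i}q^-_{j\rangle k}}{u^2}.$$
Since $W=\frac12\epsilon^i\epsilon^jU_{ij}$ and $\mathcal D\ni-i{\sf D}^+$, this is exactly Eq. (7.4).

## VIII. CONCLUSIONS

The coefficient of $\omega\ln\omega$ obeys an exact soft theorem, Eq. (3.1). Beyond the momenta that fix the leading logarithms, it requires only the asymptotic angular momenta of the bodies and the angular distribution of the radiated energy. It does not involve their quadrupole moments, the angular momentum distribution of the radiation, or other details of the encounter. The terms $i\beta_\pm\mathcal B_\pm$ display its dependence on the BMS frame, which was at issue in the first one-loop comparison.

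The quantity that revealed the 2.5PN mismatch in Ref. [1] can now be used as a test at any loop order and any velocity. A natural first application is the two-loop waveform of Ref. [6], with which we have not made a direct comparison. That test requires only the asymptotic worldline data at order $G^2$.

Our result rests on assumptions (A1) and (A2) and on the standard use of dimensional regularization in Sec. IV. It is not an existence theorem for scattering spacetimes, and it concerns one soft coefficient rather than the full waveform.

## APPENDIX: THE FUNCTIONS $F$ AND $\varkappa$

For $X=p_2$ we have $X_\perp=0$ and $C=-E_2$ in Eq. (3.6). By homogeneity we may set $\alpha_2=1$ and $\alpha_1=e^z$. Define
$$\Omega_\pm=xe^z+(1-x)e^{\pm y},\qquad a_\pm=e^z-e^{\pm y},\qquad L_\pm=\int_0^1\frac{dx}{\Omega_\pm}=\frac{z\mp y}{a_\pm}.$$
Then $p_\infty^2\rho^2=\Omega_+\Omega_-$ and $\epsilon\cdot\rho=\epsilon_1(\Omega_++\Omega_-)/(2p_\infty^2)$. The integral in Eq. (3.6), divided by $C\epsilon_1^2$, equals
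$$p_\infty ye^{-z}-\gamma(L_++L_-)+\frac\zeta{p_\infty^2}\bigg[\frac{p_\infty^2}{a_+a_-}+\frac{p_\infty e^z}2\Big(\frac{L_-}{a_-}-\frac{L_+}{a_+}\Big)+\frac{e^yL_++e^{-y}L_-}2\bigg].$$
Using $a_+a_-=-2e^z(\cosh y-\cosh z)$, this reduces to $\frac12p_\infty e^{-z}(F+\frac12z\Gamma)$. Since $K=m_1m_2\epsilon_1^2e^{-z}$,
$$\Lambda_{12}(p_2)=iGE_2K\Big(F+\frac z2\Gamma\Big).\tag{A.1}$$
The term $z\Gamma/2$ turns $\ln\alpha_1$ in Eq. (3.2) into $\ln\sqrt{\alpha_1\alpha_2}$.

In the rest frame of body 2, let $\hat{\mathbf v}$ be the direction of motion of body 1, so that $\mu=\mathbf n\cdot\hat{\mathbf v}$. Then $K\propto(\epsilon\cdot\hat{\mathbf v})^2/(\xi-\mu)$. This contains only the mass-type multipoles $(\epsilon\cdot\hat{\mathbf v})^2P_\ell''(\mu)$. The three terms of $\kappa_\ell$ act on $1/(\xi-\mu)=1/\sigma$ as follows:
$$\begin{aligned}H_\ell&:\quad\frac{\varphi_++\varphi_-}{2\sigma},\\\frac1{\ell(\ell+1)}&:\quad\frac{\varphi_+-\varphi_-}4,\\\frac1{(\ell-1)(\ell+2)}&:\quad\sum_\pm\frac{\xi\mp2}{12}\big[1\mp\sigma-(2\pm\mu)\varphi_\pm\big].\end{aligned}\tag{A.2}$$

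The operator ${\sf L}=(\mu^2-1)\partial_\mu^2+6\mu\partial_\mu+6$ has eigenvalue $\ell(\ell+1)$ on $P_\ell''$. The last two lines of Eq. (A.2) are the solutions, regular at $\mu=\pm1$, of ${\sf L}h=1/\sigma$ and $({\sf L}-2)h=1/\sigma$.

For the first line we use Tuck's identity [21],
$$\frac12\int_{-1}^1d\mu'\,\frac{P_\ell(\mu)-P_\ell(\mu')}{|\mu-\mu'|}=H_\ell P_\ell(\mu).$$
This integral operator maps $1/\sigma$ to $[\frac12\ln(\xi^2-1)-\ln\sigma]/\sigma$. We pass from the basis $P_\ell$ to the basis $P_\ell''$ by differentiating twice in $\mu$ and integrating twice in $\xi$ from infinity, an operation that leaves $1/\sigma$ unchanged. This gives the first line of Eq. (A.2).

Combining the three lines according to Eq. (3.4) gives $\mathcal K_2K=\varkappa(y,z)K$, with $\varkappa$ as in Eq. (6.3).

## References

[1] D. Bini, T. Damour and A. Geralico, arXiv:2309.14925.

[2] A. Georgoudis, C. Heissenberg and R. Russo, arXiv:2312.07452; arXiv:2402.06361.

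[3] D. Bini, T. Damour, S. De Angelis, A. Geralico, A. Herderschee, R. Roiban and F. Teng, arXiv:2402.06604.

[4] G. Veneziano and G. A. Vilkovisky, arXiv:2201.11607.

[5] D. Bini, T. Damour and A. Geralico, arXiv:2407.02076; arXiv:2604.21522; arXiv:2609.11835.

[6] G. Brunello, S. De Angelis, D. A. Kosower, R. Roiban and F. Teng, arXiv:2612.18886.

[7] B. Sahoo and A. Sen, arXiv:1808.03288; A. P. Saha, B. Sahoo and A. Sen, arXiv:1912.06413.

[8] B. Sahoo, arXiv:2008.04376; B. Sahoo and A. Sen, arXiv:2105.08739.

[9] F. Alessio, P. Di Vecchia and C. Heissenberg, arXiv:2407.04128.

[10] D. Karan and B. Khatun, arXiv:2610.20770, and references therein; *All-order logarithmic tails from gravitational scattering*, arXiv:2612.28807.

[11] D. Ghosh and B. Sahoo, arXiv:2106.10741.

[12] A. Geralico, arXiv:2603.11774; arXiv:2607.26614.

[13] G. Boschetti and M. Campiglia, arXiv:2603.09844; arXiv:2603.22681.

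[14] L. Freidel, D. Pranzetti and A.-M. Raclariu, arXiv:2111.15607.

[15] J. Winicour, Found. Phys. **15**, 605 (1985); J. A. Valiente Kroon, Class. Quantum Grav. **15**, 2479 (1998); M. Geiller, A. Laddha and C. Zwikel, arXiv:2407.07978.

[16] L. Blanchet, Phys. Rev. D **51**, 2559 (1995); G. L. Almeida, S. Foffa and R. Sturani, arXiv:2107.02634.

[17] W. D. Goldberger and A. K. Ridgway, arXiv:1611.03493; A. Luna, I. Nicholson, D. O'Connell and C. D. White, arXiv:1711.03901.

[18] E. T. Newman and T. W. J. Unti, J. Math. Phys. **3**, 891 (1962).

[19] D. Trestini and L. Blanchet, arXiv:2301.09395.

[20] L. Blanchet, G. Faye, Q. Henry, F. Larrouturou and D. Trestini, arXiv:2304.11186.

[21] E. O. Tuck, J. Fluid Mech. **18**, 619 (1964).
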